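\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{propA}{Proposition A.1}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\jk}{\langle k\rangle}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\B}{\mathcal B}

\begin{document}

\title[Global regularity for the equivariant Skyrme model]{Global regularity for the equivariant Skyrme model via d'Alembert's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that equivariant solutions of the classical Skyrme model with arbitrarily large data in $H^s\times H^{s-1}$, $s>5/2$, are global and keep their regularity. Blow-up is excluded by one pointwise Gronwall inequality, which follows from the conservation of energy and d'Alembert's formula.
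\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and the main result}

The Skyrme model \cite{Sk} is a field theory for maps $\R^{3+1}\to\mathbb S^3$. Its action is that of the nonlinear $\sigma$ model plus a term which is quartic in the derivatives of the map. Smooth solutions of the $\sigma$ model can collapse in finite time \cite{Sh}, and our subject is the fact that the quartic term prevents this for equivariant maps.

Such a map has the form $(t,r,\omega)\mapsto(u(t,r),\omega)$ in polar coordinates. With the coupling constant equal to one, the angle $u$ solves
\begin{equation}\label{main}
\Big(1+\frac{2\sin^2u}{r^2}\Big)(u_{tt}-u_{rr})-\frac{2}{r}u_r+\frac{\sin2u}{r^2}\Big(1+u_t^2-u_r^2+\frac{\sin^2u}{r^2}\Big)=0,
\end{equation}
and its energy is
\begin{equation}\label{energy}
E=\int_0^\infty e\,dr,\qquad e=(r^2+2\sin^2u)\frac{u_t^2+u_r^2}{2}+\sin^2u+\frac{\sin^4u}{2r^2}.
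\end{equation}
We fix an integer $N_1\geq0$ and impose
\begin{equation}\label{bdry}
u(t,0)=N_1\pi,\qquad u(t,\infty)=0.
\end{equation}
To measure regularity, choose a smooth function $\varphi(r)$ equal to $N_1\pi$ on $[0,1]$ and to $0$ on $[2,\infty)$, write
\[
u=\varphi+rv,
\]
and regard $v$ as a radial function on $\R^5$.

\begin{theorem}\label{main-th}
Let $s>5/2$, and let $u_0=\varphi+rv_0$ and $u_1=rv_1$, where $(v_0,v_1)\in H^s\times H^{s-1}(\R^5)$ is radial. Then \eqref{main} has a unique global solution $u=\varphi+rv$ with $(u(0),u_t(0))=(u_0,u_1)$ and
\[
v\in C([0,T];H^s(\R^5))\cap C^1([0,T];H^{s-1}(\R^5))\qquad\text{for all }T>0.
\]
This solution is $C^2$ in $\{r>0\}$, satisfies \eqref{bdry}, and conserves the energy.
\end{theorem}

\begin{remark}\label{rem-spaces}
For $s>7/2$, this is the main theorem of Geba and Grillakis, in the form in which they prove it \cite[Theorem 2.1]{GG}. They first state it in terms of the $H^s(\R^3)$ regularity of $u$ \cite[Theorem 1.1]{GG}. This has to be understood as the regularity of the equivariant field $(u-\varphi)x/|x|$ on $\R^3$, and then the two statements coincide. If the data are instead scalar functions in $H^s\times H^{s-1}(\R^3)$, $s>7/2$, compatible with \eqref{bdry}, then Theorem \ref{main-th} still gives a global solution, but the equation does not preserve the scalar class. These facts are proved in the Appendix.
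\end{remark}

\subsection{Previous works and comparison with the present proof}

Geba, Nakanishi, and Rajeev \cite{GNR} obtained global existence and scattering for small data at the level of $H^{5/2}$. The first large data result is due to Li \cite{Li}, for integers $s\geq4$. He introduced a new unknown $\Phi$, which solves a wave equation on $\R^{5+1}$ with no derivatives in the nonlinearity. He then bounded $\Phi$ in $H^1$ by an argument at the threshold of Hardy's inequality, and raised the regularity one derivative at a time. Geba and Grillakis \cite{GG} reached all real $s>7/2$. They estimate $\Phi$ successively in $H^1$, $H^2$, $H^3$, and $H^s$, using Strichartz and Kato--Ponce inequalities.

The closest work is the recent paper of Jeong \cite{J}, who observed that Li's equation is energy-subcritical near the origin. As outlined in the introduction of \cite{J}, one proves that the energy controls $\Phi$ in $\dot H^1$, solves the equation in the energy space by Strichartz estimates, and justifies energy conservation by smooth approximation. A further result on persistence of regularity then gives Theorem \ref{main-th} for all $s>5/2$. Thus the statement above is not new. Jeong also treats all finite energy data and proves soliton resolution, which we do not address.

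Our contribution is a direct passage from the energy to the $L^\infty$ norm of $\Phi$. By the Cauchy--Schwarz inequality, $\sin^2u\leq2\sqrt{Er}$. From this we show that $\Psi=r\Phi_r+3\Phi$ obeys the \emph{linear} inequality
\[
|\Box_{3+1}\Psi|\lesssim(1+r^{-3/2})\big(1+\|\Psi(t)\|_{L^\infty}\big).
\]
Since $r^{-3/2}$ is less singular than $r^{-2}$, d'Alembert's formula and Gronwall's inequality bound $\Psi$, and with it $\Phi$. We need no Strichartz or Hardy inequality, no theory of rough solutions, and no a priori bound for $\Phi$ in an intermediate Sobolev space. The rest of the proof is the usual local theory for a semilinear wave equation, at the regularity of the data.

Several ingredients are borrowed. The function $\Phi$ and its equation are Li's, and we use the simplified normalization found in \cite{J}. The bound $\sin^2u\lesssim r^{1/2}$ appears in \cite{GG}, where it is deduced from the $H^1$ estimate for $\Phi$, and pointwise control of $u$ by the energy is noted in \cite{GNR}. The operator $r\p_r+3$ comes from the classical solution of the wave equation in odd dimensions \cite[Section 2.4]{Ev}; it has been applied to equivariant wave maps, for instance in \cite{D}. Combining the energy with the three-dimensional fundamental solution to get an $L^\infty$ bound goes back to J\"orgens \cite{Jo}. No result from \cite{Li,GG,J} is assumed below.

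\subsection{Outline}

Section 2 derives the equation for $\Phi$ and reduces Theorem \ref{main-th} to a pointwise bound. Section 3 contains the linear formula and the local theory. In Section 4 we extract what we need from the energy, and in Section 5 we prove the pointwise bound. The Appendix justifies Remark \ref{rem-spaces} and is not used in the proof.

\section{Preliminaries}

\subsection{The auxiliary function $\Phi$ and its equation}

Let $\Box=\p_t^2-\Delta$, where $\Delta=\p_r^2+\frac4r\p_r$ is the radial Laplacian of $\R^5$. Set
\[
A=A(r,w)=1+\frac{2\sin^2w}{r^2},\qquad \beta(A)=\frac12(A-1)\big(3A^{1/2}+A^{-3/2}\big),
\]
and associate to $u$ the functions
\begin{equation}\label{Phi-def}
\Phi=\frac1r\int_{\varphi}^{u}A^{1/2}\,dw,\qquad F=\frac1r\int_{\varphi}^{u}\beta(A)\,dw.
\end{equation}

\begin{prop}\label{prop-eq}
There is a smooth function $h(r)$, supported in $[1,2]$ and depending only on $\varphi$, such that a $C^2$ function $u$ solves \eqref{main} in $\{r>0\}$ if and only if, in the same region,
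\begin{equation}\label{Box-Phi}
\Box\Phi=F+h.
\end{equation}
\end{prop}

\begin{proof}
Let $\sigma(r,w)=rA^{1/2}$, so that $\sigma\sigma_r=r$ and $\sigma\sigma_w=\sin2w$. After multiplication by $r^2/\sigma$, equation \eqref{main} reads
\[
\sigma(u_{tt}-u_{rr})+\sigma_w(u_t^2-u_r^2)-2\sigma_ru_r=-\frac{A+1}{2}\sigma_w\qquad\text{at }w=u.
\]
Put $P(r,w)=\int_{\varphi(r)}^w\sigma(r,w')\,dw'$, so that $r^2\Phi=P(r,u)$. By the chain rule, the left-hand side above equals $(\p_t^2-\p_r^2)(r^2\Phi)+P_{rr}(r,u)$. Since $r^2\Box\Phi=(\p_t^2-\p_r^2)(r^2\Phi)+2\Phi$, equation \eqref{main} is equivalent to
\[
r^2\Box\Phi=W(r,u),\qquad W:=\frac{2P}{r^2}-P_{rr}-\frac{A+1}{2}\sigma_w.
\]
With $m=2\sin^2w=r^2(A-1)$, we have
\[
\sigma\sigma_{rr}=1-\frac1A,\qquad A\sigma_w^2=(A-1)(2-m),\qquad\sigma\sigma_{ww}=\frac{2-m(A+1)}{A}.
\]
Therefore
\[
\sigma W_w=2A-\sigma\sigma_{rr}-A\sigma_w^2-\frac{A+1}{2}\sigma\sigma_{ww}=\frac m2\Big(3A+\frac1A\Big),
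\]
that is, $W_w=r\beta(A)$. Integrating from $\varphi$ to $u$ gives $W(r,u)=r^2(F+h)$ with $h=r^{-2}W(r,\varphi(r))$. Outside $[1,2]$, the function $\varphi$ is locally a constant multiple of $\pi$. There $P$, $P_{rr}$, and $\sigma_w$ vanish at $w=\varphi$, so $h=0$.
\end{proof}

\subsection{Reduction to a pointwise bound}\label{sect-red}

From now on $s>5/2$, and function spaces are over $\R^5$ unless another domain is shown. For a time interval $I\ni0$, let
\[
X^s(I)=C(I;H^s_\rad)\cap C^1(I;H^{s-1}_\rad).
\]
The notion of solution is unambiguous in this class. The profile of a function in $H^\mu_\rad$ lies in $H^\mu_{\rm loc}(0,\infty)$, and $s-2>1/2$. Hence an element of $X^s(I)$ has continuous derivatives up to order two in $\{r>0\}$, except possibly $\p_t^2$, which is supplied by \eqref{main} or \eqref{Box-Phi}. Weak solutions are thus classical in $\{r>0\}$. Moreover, if $f\in X^s(I)$, $g\in C(I;L^2)$, and $\Box f=g$ for $r>0$, then $f_t(t)-f_t(0)=\int_0^t(\Delta f+g)\,dt'$ holds in $L^2$, so $\Box f=g$ on all of $\R^5$.

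Write $\jx=(1+|x|^2)^{1/2}$ and $K(t)=\sin(t\sqrt{-\Delta})/\sqrt{-\Delta}$. The following local result is proved in Section \ref{sect-local}.

\begin{prop}\label{prop-local}
The data of Theorem \ref{main-th} generate a unique maximal solution $u=\varphi+rv$ with $v\in X^s([0,T))$, $0<T\leq\infty$. It satisfies \eqref{bdry}. Furthermore, $\Phi\in X^s([0,T))$, $F\in C([0,T);H^s_\rad)$, and
\begin{equation}\label{Duhamel}
\Phi(t)=K'(t)\Phi(0)+K(t)\Phi_t(0)+\int_0^tK(t-t')\big(F(t')+h\big)\,dt'.
\end{equation}
If $T<\infty$, then $\jx\Phi$ is unbounded on $[0,T)\times\R^5$.
\end{prop}

Global existence is therefore a consequence of the next statement.

\begin{theorem}\label{th-bound}
If $T<\infty$ and $u=\varphi+rv$ solves \eqref{main} with $v\in X^s([0,T))$, then $\jx\Phi$ is bounded on $[0,T)\times\R^5$.
\end{theorem}

\section{Notation and analytic tools}

\subsection{Conventions and standard estimates}

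The notation $a\lesssim b$ stands for $a\leq Cb$, and $a\sim b$ for $a\lesssim b\lesssim a$. Constants may always depend on $s$ and $\varphi$.

Let $Q_k$ be the ball of radius $2$ centered at $k\in\mathbb Z^5$. On balls we use the Sobolev--Slobodeckij norms, which are invariant under rigid motions. For $\mu\geq0$,
\begin{equation}\label{loc}
\sum_{k}\|f\|_{H^\mu(Q_k)}^2\sim\|f\|_{H^\mu}^2,
\end{equation}
and the inequality $\lesssim$ also holds for any family of disjoint balls. On a ball $Q$ of radius $2$, we have $H^s(Q)\subset L^\infty(Q)$ and the product and Moser estimates
\begin{align}
\|fg\|_{H^s(Q)}&\lesssim\|f\|_{L^\infty(Q)}\|g\|_{H^s(Q)}+\|f\|_{H^s(Q)}\|g\|_{L^\infty(Q)},\label{prod-1}\\
\|fg\|_{H^\mu(Q)}&\lesssim\|f\|_{H^s(Q)}\|g\|_{H^\mu(Q)},\qquad0\leq\mu\leq s,\label{prod-2}\\
\|\Gamma(f)\|_{H^s(Q)}&\leq C\big(1+\|f\|_{H^s(Q)}\big).\label{Moser}
\end{align}
In \eqref{Moser}, $f$ may be vector-valued, $|f|\leq R$, and $\Gamma$ is smooth. The constant depends only on $R$ and on bounds for finitely many derivatives of $\Gamma$ in the ball of radius $R+1$. These textbook estimates (see \cite[Chapter 13]{T} and \cite[Chapters 4 and 5]{RS}) pass from $\R^5$ to $Q$ by extension.

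\subsection{D'Alembert's formula}

Let $\Lambda=r\p_r+3$.

\begin{prop}\label{prop-dA}
If $f\in H^s_\rad$, then $\Lambda f$ is continuous on $[0,\infty)$, $\Lambda f(0)=3f(0)$, and
\begin{gather}
3\|f\|_{L^\infty}\leq\|\Lambda f\|_{L^\infty}\lesssim\|f\|_{H^s},\label{Lambda-bd}\\
\big(\Lambda K(\tau)f\big)(r)=\frac1{2r}\int_{|r-\tau|}^{r+\tau}\rho\,\Lambda f(\rho)\,d\rho,\qquad r,\tau>0.\label{dA}
\end{gather}
\end{prop}

\begin{proof}
By density, we may take $f$ in the Schwartz class. The first inequality follows from $r^3f=\int_0^r\rho^2\Lambda f\,d\rho$. For the second, $r^4f_r=\int_0^r\rho^4\Delta f\,d\rho$ and H\"older's inequality give $r|f_r|\lesssim\|\Delta f\|_{L^{5/2}}$, and we use the embeddings $H^{1/2}\subset L^{5/2}$ and $H^s\subset L^\infty$. Finally, $r\Lambda\Delta g=\p_r^2(r\Lambda g)$ for radial $g$. Hence $r\Lambda K(\tau)f$ is the odd solution of the one-dimensional wave equation with data $(0,r\Lambda f)$, which is \eqref{dA}.
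\end{proof}

\subsection{The local theory}\label{sect-local}

The nonlinearity depends on $rv$ as well as on $v$, so we need a weighted form of \eqref{Moser}. Let $\B$ be the class of smooth functions $G(x,z)$ on $\R^5\times\R$, radial in $x$, which are bounded together with each of their derivatives on every set $\{|z|\leq R\}$. We write $G[f]=G(x,\jx f)$.

\begin{prop}\label{prop-comp}
Let $G\in\B$. For $f\in H^s_\rad$, we have $\|\jx^2f\|_{L^\infty}\lesssim\|f\|_{H^s}$ and
\begin{equation}\label{tame}
\|G[f]f\|_{H^s}\leq C_{G,R}\|f\|_{H^s}\qquad\text{if }\ \|\jx f\|_{L^\infty}\leq R.
\end{equation}
For $0\leq\mu\leq s$, the map $(f,g)\mapsto G[f]g$ from $H^s_\rad\times H^\mu$ to $H^\mu$ is Lipschitz on bounded sets.
\end{prop}

\begin{proof}
The ball $Q_k$ has $\gtrsim\jk^4$ disjoint rotated copies, and $f$ has the same norm on each of them. Thus
\begin{equation}\label{rad}
\jk^2\|f\|_{H^s(Q_k)}\lesssim\|f\|_{H^s},
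\end{equation}
which gives the first claim. Next, apply \eqref{Moser} to $\Gamma(y,z)=G(k+y,z)$ and the function $(x-k,\jx f)$. Uniformly in $k$, we get
\begin{equation}\label{G-loc}
\|G[f]\|_{H^s(Q_k)}\leq C_{G,R}\big(1+\jk\|f\|_{H^s(Q_k)}\big).
\end{equation}
Since $\|f\|_{L^\infty(Q_k)}\lesssim\min\{\|f\|_{H^s(Q_k)},R/\jk\}$, estimate \eqref{prod-1} yields \eqref{tame} on each $Q_k$, and we sum using \eqref{loc}.

By \eqref{rad} and \eqref{G-loc}, the map $f\mapsto G[f]$ sends bounded subsets of $H^s_\rad$ to bounded subsets of the algebra $H^s(Q_k)$, uniformly in $k$. The same is true for $G_z$. As
\[
G[f]-G[\tilde f]=\jx(f-\tilde f)\int_0^1G_z[\tilde f+\theta(f-\tilde f)]\,d\theta,
\]
the map is also Lipschitz on these sets, uniformly in $k$. The last claim now follows from \eqref{prod-2} and \eqref{loc}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-local}]
The function $a(x,z)=A(r,\varphi+rz/\jx)$ belongs to $\B$. For $r>1/2$, this holds because $\varphi$, $1/r$, and $r/\jx$ are bounded with all their derivatives. For $r<1$, we have $a=1+2y^2S(|x|^2y^2)$, where $y=z/\jx$ and $S$ is the entire function with $S(\xi^2)=\xi^{-2}\sin^2\xi$.

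Let $\Theta(x,z)=\int_0^za^{1/2}\,dz'$. Then $\Theta\in\B$ and $\Theta_z\geq1$. So $\Theta(x,\cdot)$ has an inverse $Z(x,\cdot)$ with $|Z(x,z)|\leq|z|$, and $Z\in\B$ by implicit differentiation. It follows that $B(x,z)=\int_0^{Z(x,z)}\beta(a)\,dz'$ is in $\B$ too. A change of variable in \eqref{Phi-def} gives
\[
\jx\Phi=\Theta[v],\qquad\jx v=Z[\Phi],\qquad\jx F=B[\Phi].
\]
Each of $\Theta$, $Z$, $B$ vanishes at $z=0$, and so equals $z$ times an element of $\B$. Hence, for some $G_1,G_2,G_3\in\B$,
\begin{gather*}
\Phi=G_1[v]v,\qquad v=G_2[\Phi]\Phi,\qquad F=G_3[\Phi]\Phi,\\
\Phi_t=\Theta_z[v]v_t,\qquad v_t=Z_z[\Phi]\Phi_t.
\end{gather*}
By Proposition \ref{prop-comp}, $(v,v_t)\mapsto(\Phi,\Phi_t)$ is a homeomorphism of $H^s_\rad\times H^{s-1}_\rad$, and $v\in X^s(I)$ if and only if $\Phi\in X^s(I)$. In that case $\jx^2v(t)$ is bounded, which gives \eqref{bdry}.

By Proposition \ref{prop-eq} and Section \ref{sect-red}, it remains to solve $\Box\Phi=G_3[\Phi]\Phi+h$, or equivalently \eqref{Duhamel}. The nonlinearity maps $H^s_\rad$ to itself and is Lipschitz on bounded sets. The contraction principle thus gives a unique maximal solution $\Phi\in X^s([0,T))$, and $n(t)=\|\Phi(t)\|_{H^s}+\|\Phi_t(t)\|_{H^{s-1}}$ is unbounded if $T<\infty$. If $T$ were finite and $\jx\Phi$ bounded, then \eqref{Duhamel} and \eqref{tame} would give $n(t)\leq C+C\int_0^tn(t')\,dt'$ on $[0,T)$. Gronwall's inequality would then bound $n$, a contradiction.
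\end{proof}

\section{Energy arguments}

In this section and the next, $u$ is as in Theorem \ref{th-bound}.

\begin{prop}\label{prop-en}
The energy \eqref{energy} is finite and constant on $[0,T)$.
\end{prop}

\begin{proof}
Multiplying \eqref{main} by $r^2u_t$ gives $e_t=j_r$ for $r>0$, where $j=r^2A(r,u)u_tu_r$. Fix $t_0<T$. On $[0,t_0]$, the functions $v$, $A(r,u)\leq3+2v^2$, and $u_r=\varphi'+\Lambda v-2v$ are bounded, by \eqref{Lambda-bd}. So, with constants depending on $v$ and $t_0$,
\[
|j|\leq e\lesssim r^4(v_t^2+v_r^2+v^2)+\mathbf 1_{[0,2]}(r),\qquad |j|/r\lesssim r^2|v_t|.
\]
Thus $E$ is finite and $(1+1/r)j\in L^1([0,t_0]\times(0,\infty),dt\,dr)$. Consequently, $\int_0^{t_0}j\,dt$ tends to zero along some sequence $r\to0$ and along some sequence $r\to\infty$. Integrating $e_t=j_r$ between these radii and passing to the limit gives $E(t_0)=E(0)$.
\end{proof}

\begin{prop}\label{prop-A}
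For all $t\in[0,T)$, $r>0$, and $w$ between $\varphi(r)$ and $u(t,r)$,
\begin{equation}\label{A-bd}
A(r,w)\leq3+4\sqrt E\,r^{-3/2},\qquad|u(t,r)|\leq\sqrt{2E/r}.
\end{equation}
\end{prop}

\begin{proof}
We have $\int_0^\infty\sin^2u\,u_r^2\,dr\leq E$ and $\int_0^\infty r^2u_r^2\,dr\leq2E$. By \eqref{bdry} and the Cauchy--Schwarz inequality,
\[
\sin^2u(t,r)\leq2\int_0^r|\sin u|\,|u_r|\,d\rho\leq2\sqrt{Er},\qquad|u(t,r)|\leq\int_r^\infty|u_r|\,d\rho\leq\sqrt{2E/r}.
\]
If $r\geq1$, then $A\leq3$. If $r<1$, then $\varphi(r)=u(t,0)$, and the intermediate value theorem gives $w=u(t,\rho)$ for some $\rho\in[0,r]$. Hence $\sin^2w\leq2\sqrt{Er}$.
\end{proof}

\section{The pointwise estimate and conclusion of the argument}

\begin{proof}[Proof of Theorem \ref{th-bound}]
Constants may now depend on $T$ and on the data, but not on $t\in[0,T)$. By \eqref{Lambda-bd}, the function
\[
M(t)=1+\|\Lambda\Phi(t)\|_{L^\infty}
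\]
is continuous on $[0,T)$, and $|\Phi(t,r)|\leq M(t)$. We show that $M$ is bounded.

Since $rA_r=-2(A-1)$, every smooth function $g$ on $[1,\infty)$ satisfies
\begin{equation}\label{Lambda-g}
\begin{aligned}
\Lambda\Big(\frac1r\int_\varphi^ug(A)\,dw\Big)={}&g(A(r,u))\,u_r-g(A(r,\varphi))\,\varphi'\\
&+\frac2r\int_\varphi^u\big\{g(A)-(A-1)g'(A)\big\}\,dw.
\end{aligned}
\end{equation}
The term containing $\varphi'$ is a fixed bounded function. First take $g(A)=A^{1/2}$. The left-hand side is $\Lambda\Phi$, and the expression in braces lies between $0$ and $A^{1/2}$. The last term is therefore at most $2|\Phi|$ in absolute value, and
\begin{equation}\label{ur-bd}
A^{1/2}(r,u)\,|u_r|\lesssim M(t).
\end{equation}
Next take $g=\beta$, so that the left-hand side is $\Lambda F$. For $w$ between $\varphi$ and $u$, \eqref{A-bd} gives
\[
|\beta(A)|+(A-1)|\beta'(A)|\lesssim A^{3/2}\lesssim(1+r^{-3/2})A^{1/2}.
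\]
Inserting this in \eqref{Lambda-g} and using \eqref{ur-bd}, we obtain
\begin{equation}\label{F-bd}
|\Lambda(F+h)|\lesssim1+(1+r^{-3/2})\big(A^{1/2}(r,u)|u_r|+|\Phi|\big)\lesssim(1+r^{-3/2})M(t).
\end{equation}

Now apply $\Lambda$ to \eqref{Duhamel}. The free wave is bounded in $H^s$ on $[0,T)$, so its contribution is bounded, by \eqref{Lambda-bd}. For the integral we use \eqref{dA}, \eqref{F-bd}, and
\[
\frac1{2r}\int_{|r-\tau|}^{r+\tau}\rho\,(1+\rho^{-3/2})\,d\rho=\tau+\frac{2\min\{r,\tau\}}{r\big(\sqrt{r+\tau}+\sqrt{|r-\tau|}\big)}\leq\tau+\frac2{\sqrt\tau}.
\]
The result is
\[
M(t)\lesssim1+\int_0^t\frac{M(t')}{\sqrt{t-t'}}\,dt'.
\]
By H\"older's inequality, $M(t)^3\lesssim1+\int_0^tM(t')^3\,dt'$, and Gronwall's inequality shows that $M$ is bounded on $[0,T)$. Hence $\Phi$ is bounded. For $r\geq1$, \eqref{Phi-def} and \eqref{A-bd} give in addition $r|\Phi|\leq\sqrt3\,|u-\varphi|\lesssim1$.
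\end{proof}

\begin{proof}[Proof of Theorem \ref{main-th}]
By Theorem \ref{th-bound}, the maximal solution of Proposition \ref{prop-local} has $T=\infty$. It is $C^2$ in $\{r>0\}$ by Section \ref{sect-red}, and it conserves the energy by Proposition \ref{prop-en}.
\end{proof}

\section*{Appendix}

We prove the assertions of Remark \ref{rem-spaces}. On $\R^3$ we have $(u-\varphi)x/|x|=xv$. The unitary Fourier transforms of a radial profile in dimensions $3$ and $5$ are related by $\mathcal F_5v(\rho)=-\rho^{-1}\p_\rho\mathcal F_3v(\rho)$. Hence $\mathcal F_3(xv)(\xi)=-i\xi\,\mathcal F_5v(|\xi|)$, and polar coordinates give the known identity (cf.\ \cite{O} and the references there)
\[
\Big\|(u-\varphi)\frac{x}{|x|}\Big\|_{H^s(\R^3;\R^3)}=c\,\|v\|_{H^s(\R^5)},
\]
where $c>0$ is an absolute constant. The same holds for $u_t$ and $v_t$ in $H^{s-1}$. Thus Theorem \ref{main-th} says exactly that the $H^s\times H^{s-1}(\R^3)$ regularity of the equivariant field persists for all time. It remains to discuss scalar spaces.

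\begin{propA}
Let $s>7/2$, and let $(u_0,u_1)\in H^s\times H^{s-1}(\R^3)$ be radial scalar functions with $u_0(0)=N_1\pi$ and $u_1(0)=0$.
\begin{enumerate}
\item[(i)] We have $(v_0,v_1)\in H^3\times H^2(\R^5)$. So these data generate a global solution satisfying \eqref{bdry}, with $v\in X^3([0,\infty))$.
\item[(ii)] For some such data in $C_c^\infty(\R^3)$, and every $T>0$, the problem \eqref{main}, \eqref{bdry} has no solution in the scalar class $C([0,T];H^s(\R^3))\cap C^1([0,T];H^{s-1}(\R^3))$.
\end{enumerate}
\end{propA}

\begin{proof}
(i) Let $n\in\{2,3\}$ and $\mu>n+1/2$. Let $g\in H^\mu(\R^3)$ be radial, of norm one, with $g(0)=0$. Then $g\in C^{n-1}(\R^3)$, and $\nabla g(0)=0$ by symmetry. Hence $|\p_r^ig|\lesssim r^{n-1-i}$ for $i<n$ and $r\leq1$. On $\R^5\setminus\{0\}$, for $l\leq n$,
\[
|\nabla^l(g/r)|\lesssim\sum_{i\leq l}r^{i-l-1}|\p_r^ig|\lesssim r^{-2}\mathbf 1_{[0,1]}(r)+r^{-1}\sum_{i\leq n}|\p_r^ig|.
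\]
The right-hand side is bounded in $L^2(r^4dr)$. The derivatives of order $l<n$ are $O(1/r)$ at the origin, so no boundary terms arise there on integrating by parts. Thus $\|g/r\|_{H^n(\R^5)}\lesssim1$. Apply this to $u_0-\varphi$ with $n=3$ and to $u_1$ with $n=2$.

(ii) Take $u_0=\varphi$ and a radial $u_1\in C_c^\infty(\R^3)$ equal to $r^2$ for $r\leq1$. By the bounds just proved, a solution in the scalar class has $v\in X^3([0,T])$, so it is the solution from (i). For that solution $\Phi(0)=F(0)=0$, and $\Phi_t(0)=r$ for $r\leq1$. Letting $r\to0$ in \eqref{dA} gives $3(K(\tau)f)(0)=\tau\Lambda f(\tau)$. For $0<t<1$, formula \eqref{Duhamel} therefore becomes
\[
3\Phi(t,0)=4t^2+\int_0^t\tau\,(\Lambda F)(t-\tau,\tau)\,d\tau.
\]
As $t\to0$, the integral is $o(t^2)$, because $\|\Lambda F(t)\|_{L^\infty}\lesssim\|F(t)\|_{H^3}\to0$. Thus $\Phi(t,0)>0$, and so $v(t,0)>0$, for all small $t>0$. At these times
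\[
u(t,|x|)=N_1\pi+v(t,0)|x|+o(|x|)
\]
is not differentiable at $x=0$, whereas $H^s(\R^3)\subset C^1(\R^3)$.
\end{proof}

\end{document}
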